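\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CN}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\Dic}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{stat}[thr]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{example}[thr]{Example}

\title{Deformations of arbitrary pairs of Kleinian singularities and of covers of symplectic singularities}
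\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inclusion $H\subset G$ of finite subgroups of $\SL(2,\CN)$ gives an inclusion of algebras of invariants. Klyuev classified its deformations when $H$ is normal in $G$. We find the universal deformation for every $H$. It comes from the normal core of $H$, except for four pairs $(H,G)$, which have additional noncommutative deformations. We then solve the same problem for every finite cover of conical symplectic singularities. In dimension four this gives covers whose quantizations are counted by rational Catalan numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S=\CN[u,v]$, with the usual grading and the Poisson bracket $\{u,v\}=1$. A nontrivial finite subgroup $G\subset\SL(2,\CN)$ defines the Kleinian singularity $\Spec S^G$. Such a group is cyclic ($C_n$), binary dihedral ($\Dic_n$, of order $4n$), or one of the three binary polyhedral groups $\mathbb T,\mathbb O,\mathbb I$.

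\begin{defn}
Let $A\subset B$ be graded algebras. A {\it filtered deformation} of this inclusion consists of a filtered algebra $\mc B$, a subalgebra $\mc A$, and an isomorphism $\gr\mc B\cong B$ that takes $\gr\mc A$ onto $A$. Isomorphisms of deformations are required to induce the identity on $B$.
\end{defn}

For $c=\sum c_g g\in Z(\CN[G])$, Crawley-Boevey and Holland~\cite{CBH} introduced the algebra
\[\mc O_c(G)=e\bigl(\CN\langle u,v\rangle\# G/(uv-vu-c)\bigr)e,\qquad e=\tfrac1{|G|}\sum_{g\in G}g.\]
By~\cite{CBH,Slodowy,Losev1}, these algebras exhaust the filtered deformations of $S^G$, and $c$ is unique up to the Weyl group $W_G$ given by the McKay correspondence. We put $M_G=Z(\CN[G])/W_G$. The coefficient $c_1$ is a function on $M_G$, which we call $\hbar$.

Let $N$ be a normal subgroup of $G$. Then $G$ acts on the Dynkin diagram of $N$. We write $W_{G,N}$ for the Weyl group of the folded root system and put $M_{G,N}=Z(\CN[N])^G/W_{G,N}$. For $N=1$ this is the line with coordinate $\hbar$.

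\begin{thr}[Klyuev~\cite{Klyuev}]
For $N\triangleleft G$, the inclusions $\mc O_c(G)\subset\mc O_c(N)$ give a bijection between $M_{G,N}$ and the isomorphism classes of filtered deformations of $S^G\subset S^N$.
\end{thr}

We remove both restrictions in this theorem: that the subgroup is normal, and that the dimension is two.

Let $H\subset G$ be any subgroup and let $N=\bigcap_g gHg^{-1}$ be its core. For $c\in Z(\CN[N])^G$ the group $G$ acts on $\mc O_c(N)$. Taking invariants of $G$ and of $H$, we get a deformation $\mc O_c(G)\subset\mc O_c(H)$ of $S^G\subset S^H$. We call it {\it standard}. We call the pair $(H,G)$ {\it exceptional} if it is one of
\[(C_3,\mathbb T),\qquad (C_3,\mathbb O),\qquad (C_3,\mathbb I),\qquad (C_5,\mathbb I).\]

\begin{thr}\label{ThrA}
For every $H\subset G$ the inclusion $S^G\subset S^H$ has a universal graded deformation. Its base is a closed subscheme $D(G,H)\subset M_G$.
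\begin{enumerate}
\item If $(H,G)$ is not exceptional, then $D(G,H)\cong M_{G,N}$. All filtered deformations are standard, and $c$ is unique up to $W_{G,N}$.
\item If $(H,G)$ is exceptional and $\ell=|H|$, then
\[D(G,H)\cong\Spec\CN[\hbar,w]\Big/\Bigl(\prod_{k=1,3,\ldots,\ell}(w-k^2\hbar^2)\Bigr).\]
At a point with $w=k^2\hbar^2$ the smaller algebra is $\mc O_c(G)$ with $c=\hbar(1+(1-k)\zeta)$, where $\zeta$ is the matrix $-1$. If $k>1$ and $\hbar\ne0$, the deformation is not standard.
\end{enumerate}
\end{thr}

Now let $X$ be a conical symplectic singularity of any dimension. Namikawa~\cite{Nam1,Nam2} and Losev~\cite{Losev1} classified its filtered Poisson deformations and its filtered quantizations. They are the points with $\hbar=0$ and $\hbar=1$, respectively, of an affine space $M_X=\CN\times\mf P/W_X$. Pick a point $x_i$ on each symplectic leaf of codimension two. The slice at $x_i$ is a Kleinian singularity $\CN^2/G_i$, and a linear projection of $\mf P$ gives a map $s_i\colon M_X\to M_{G_i}$.

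Let $\pi\colon Y\to X$ be a finite surjective graded Poisson morphism of conical symplectic singularities. At $y\in\pi^{-1}(x_i)$ it induces a map of slices $\CN^2/H_y\to\CN^2/G_i$, where $H_y\subset G_i$. Section~\ref{SymplSec} gives the details.

\begin{thr}\label{ThrB}
The inclusion $\CN[X]\subset\CN[Y]$ has a universal graded $\hbar$-deformation (Definition~\ref{HDef}). Its base is the scheme-theoretic intersection
\[D(\pi)=\bigcap_i\ \bigcap_{y\in\pi^{-1}(x_i)}s_i^{-1}\bigl(D(G_i,H_y)\bigr)\subset M_X.\]
In particular, the filtered Poisson deformations and the filtered quantizations of the inclusion correspond bijectively to the points of $D(\pi)$ with $\hbar=0$ and $\hbar=1$, respectively.
\end{thr}

In higher dimension there can be arbitrarily many quantizations that do not come from the Galois closure.

\begin{cor}\label{CorC}
Let $a,b\ge2$ be coprime. The inclusion
\[\CN[\CN^4]^{C_{ab}\wr S_2}\subset\CN[\CN^4]^{C_a\times C_b}\]
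has exactly $\frac1{a+b}\binom{a+b}{a}$ filtered quantizations. Exactly one of them extends to the Galois closure $\CN^4$.
\end{cor}

Let us describe the closest earlier work. For arbitrary $H\subset G$, Klyuev proved that a commutative deformation of the pair is determined by its smaller algebra~\cite[Theorem 6.1]{Klyuev}. He also remarked, without details, that commutative deformations can be found when $H$ is subnormal. Galois covers are related to the universal equivariant deformations of Ambrosio, Carnovale, Esposito and Topley~\cite{ACET}, and invariants in quantizations of Galois covers are studied in~\cite{LMM}. Losev~\cite{Losev2} classified irreducible Harish-Chandra bimodules with full support when there are no slices of type $E_8$. That classification is modulo bimodules with smaller support, so it does not decide whether an algebra $\mc B$ with $\gr\mc B=\CN[Y]$ exists. From~\cite{Nam1,Losev2} we take the strategy of lifting a deformation to covers of the smooth locus and then studying it on the slices of codimension two.

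The paper is organized as follows. Section~\ref{DefSec} contains definitions and standard lemmas. In Section~\ref{ExtSec} we show that a deformation has at most one extension to a cover, and that existence can be checked in codimension two. Section~\ref{KleinSec} recalls the normal case and treats formal neighborhoods. The two main computations are in Section~\ref{FirstSec}, on first-order deformations, and Section~\ref{CycSec}, on cyclic groups. Theorem~\ref{ThrA} is proved in Section~\ref{MainSec}, and Theorem~\ref{ThrB} and Corollary~\ref{CorC} in Section~\ref{SymplSec}.

\section{Definitions and general properties of deformations}\label{DefSec}

We use two kinds of bases. An {\it Artinian base} is a finite-dimensional local commutative $\CN$-algebra $(R,\mm)$. A {\it graded base} is a commutative algebra $R=\bigoplus_{i\ge0}R_i$ with $R_0=\CN$ and $\dim R_i<\infty$; here $\mm=R_{>0}$. Over a graded base all algebras and maps are graded.

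\begin{defn}
A {\it deformation} of a commutative algebra $A$ over $R$ is an associative $R$-algebra $\mc A$, free as an $R$-module, with an identification $\mc A/\mm\mc A=A$. Given a homomorphism $A\to B$, an {\it extension} of $\mc A$ to $B$ is a deformation $\mc B$ of $B$ with an $R$-algebra map $\mc A\to\mc B$ that lifts $A\to B$. A {\it deformation of $A\to B$} is a deformation of $A$ together with an extension.
\end{defn}

The next notion, a version of the quantized algebras of~\cite{BK}, covers Poisson deformations and quantizations at once.

\begin{defn}\label{HDef}
Let $A$ be a Poisson algebra. An {\it $\hbar$-deformation} of $A$ is a deformation $\mc A$ with an element $\hbar\in\mm$ and an $R$-bilinear Lie bracket that lifts the bracket of $A$, is a derivation in each argument, and satisfies $ab-ba=\hbar\{a,b\}$. In the graded case the brackets have degree $-d<0$ and $\deg\hbar=d$. Morphisms preserve $\hbar$ and the bracket. An $\hbar$-deformation of a Poisson homomorphism is defined accordingly.
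\end{defn}

By the Rees construction, filtered deformations are deformations over $\CN[t]$ with $\deg t=1$. Filtered Poisson deformations and filtered quantizations are the $\hbar$-deformations over $\CN[t]$ with $\hbar=0$ and $\hbar=t^d$. A deformation is {\it universal} if every other one is isomorphic to its base change along a unique map. Graded maps $R\to\CN[t]$ correspond to $\CN$-points of $\Spec R$, so a universal graded deformation classifies the filtered ones.

A {\it first-order deformation} is an $\hbar$-deformation over $\CN[\eps]/(\eps^2)$ with $\hbar=0$. Their isomorphism classes form a vector space $T(A)$. A {\it small extension} is a surjection $R\to\ovl R$ of finite-dimensional bases with kernel $\CN\eps$, where $\eps\mm=0$. In the graded case $T(A)$ refers to graded deformations with the same degree of $\eps$.

\begin{lem}\label{DiffLem}
Let $R\to\ovl R$ be a small extension and $\ovl{\mc A}$ an $\hbar$-deformation over $\ovl R$. Fix a lift of $\hbar$ to $R$.
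\begin{enumerate}
\item The isomorphism classes of lifts of $\ovl{\mc A}$ to $R$ form a $T(A)$-torsor or the empty set.
\item If two lifts have extensions to $B$ that agree over $\ovl R$, then their difference in $T(A)$ has an extension to $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify two lifts as $R$-modules, compatibly with $\ovl{\mc A}$. Their products and brackets differ by $\eps\mu$ and $\eps\beta$, where $\mu,\beta\colon A\otimes A\to A$. Since $\eps\mm=0$, and in particular $\eps\hbar=0$, the axioms for the second lift say exactly that $(\mu,\beta)$ is a first-order deformation. Changing the identification by $1+\eps\gamma$ changes this first-order deformation by the isomorphism $1+\eps\gamma$. This proves (1).

In (2) the products on the extensions differ by some $\eps\mu_B$, and the two homomorphisms differ by $\eps\gamma$ with $\gamma\colon A\to B$. Subtracting the two multiplicativity identities shows that $a\mapsto a+\eps\gamma(a)$ is a homomorphism between the deformations defined by $\mu$ and $\mu_B$.
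\end{proof}

Let $M$ be an affine space with coordinates $\hbar,t_1,\ldots,t_n$. We write $M(R)$ for the set of maps $\CN[M]\to R$ that send the coordinates to $\mm$.

\begin{lem}\label{UnivLem}
Suppose that every Poisson derivation of $A$ is Hamiltonian. Let $\mc U$ be either a graded $\hbar$-deformation of $A$ over $\CN[M]$, or a compatible system of $\hbar$-deformations over the infinitesimal neighborhoods of $0\in M$. If $\mc U$ has the universal property for first-order deformations, then it has the universal property for all $\hbar$-deformations over graded, respectively Artinian, bases.
\end{lem}
\begin{proof}
Assume first that $\dim R<\infty$. An automorphism of $\mc A$ that is trivial over $\ovl R$ has the form $1+\eps\{h,-\}$. By induction, every automorphism of $\mc A$ is a product of maps $\exp\{a,-\}$ with $a\in\mm\mc A$. Hence automorphisms lift along surjections of bases. It follows that two lifts of $\ovl{\mc A}$ that are isomorphic as $\hbar$-deformations are isomorphic as lifts.

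The lifts of a point of $M(\ovl R)$ with a given $\hbar$ form a torsor under the tangent space of $\{\hbar=0\}$ at the origin. Adding $\eps\tau$ to a point changes the structure constants by $\eps$ times their derivative along $\tau$. So it adds the class of $\tau^*\mc U$ in the sense of Lemma~\ref{DiffLem}. By hypothesis the two torsors are in bijection, and we conclude by induction on $\dim R$.

For a general graded $R$ apply this to the bases $R/R_{>n}$. The isomorphisms can be chosen compatibly because automorphisms lift, and they stabilize in each degree.
\end{proof}

\begin{lem}\label{ComplLem}
Let $\mc A$ be a deformation of a finitely generated algebra $A$ over an Artinian base, and let $\mf n\subset\mc A$ be the maximal ideal of a point $x$. The $\mf n$-adic completion $\wh{\mc A}_x$ is a deformation of $\wh A_x$. Brackets and homomorphisms pass to completions.
\end{lem}
\begin{proof}
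The ring $\mc A$ is Noetherian. The ideal $\mf n$ has a centralizing sequence of generators, obtained by listing generators of $\mm$ first. So it has the Artin--Rees property~\cite[\S4.2]{MR}, and completion is exact on finitely generated modules. A composition series $(I_j)$ of $R$ gives a filtration $(I_j\mc A)$ with quotients $A$. Its completion is the filtration $(I_j\wh{\mc A}_x)$, with quotients $\wh A_x$. Hence $\wh{\mc A}_x$ is free over $R$. Brackets and homomorphisms are continuous.
\end{proof}

\section{Extending a deformation to a cover}\label{ExtSec}

\subsection{\'Etale maps}

Statements close to the next lemma appear in~\cite{Kapranov,WG}. We need a version with brackets that applies to complete rings, so we give a proof.

\begin{lem}\label{EtaleLem}
Let $A\to B$ be \'etale and let $\mc A$ be a deformation of $A$ over an Artinian base.
\begin{enumerate}
\item There is an extension $\mc B$ of $\mc A$ to $B$.
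\item Let $B\to C$ be a map of commutative algebras, and let $\mc B,\mc C$ be any extensions of $\mc A$ to $B,C$. Then $B\to C$ has a unique lift $\mc B\to\mc C$ compatible with the maps from $\mc A$.
\item If $\mc A$ is an $\hbar$-deformation, its bracket extends uniquely to $\mc B$.
\end{enumerate}
If the data are graded, then $\mc B$, the lift and the bracket can be taken graded.
\end{lem}
\begin{proof}
Let $L$ be a $B$-module, regarded as a symmetric bimodule. Since $B\otimes B$ is flat over $A\otimes A$, the Hochschild complex $C^\bullet(A,L)$ computes $\Ext_{B\otimes B}(B\otimes_AB,L)$. We have $B\otimes_AB=B\times B'$. A lift of the idempotent $(1,0)$ to $B\otimes B$ acts by $1$ on $L$ and by $0$ on $B'$, so $\Ext_{B\otimes B}(B',L)=0$. Thus the restriction $C^\bullet(B,L)\to C^\bullet(A,L)$ is a quasi-isomorphism, and its cone $C^\bullet(B,L)\oplus C^{\bullet-1}(A,L)$ is exact.

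We prove (1) and (2) by induction along small extensions. For (1), lift the product of $\ovl{\mc B}$ and the map $\ovl{\mc A}\to\ovl{\mc B}$ linearly over $R$. The failures of associativity and multiplicativity form a cocycle in $C^3(B,B)\oplus C^2(A,B)$. A primitive of this cocycle corrects the product and the map.

For (2), lift the map $\ovl{\mc B}\to\ovl{\mc C}$ linearly. Its failures to be multiplicative and compatible with $\mc A$ form a cocycle in $C^2(B,C)\oplus C^1(A,C)$. The differential vanishes on $C^0(A,C)$, so an element of $C^1(B,C)$ corrects the lift. Two corrected lifts differ by an $A$-linear derivation $B\to C$, which is zero. Units are automatic in both parts, because an idempotent operator that is the identity modulo $\mm$ is the identity.

Applying (2) to $\mc C=\mc B[\eta]/(\eta^2)$, we see that every $R$-linear derivation $\mc A\to\mc B$ extends uniquely to $\mc B$. For $a\in\mc A$ let $D_a$ extend $\{a,-\}$. By uniqueness $\hbar D_a=[a,-]$. The map $b\mapsto aD_{a'}(b)+D_a(b)a'$ is a derivation, since its defect on a product $bb'$ is
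\[[a,b]D_{a'}(b')-D_a(b)[a',b']=0.\]
So this map equals $D_{aa'}$. Therefore $a\mapsto D_a(b)$ is a derivation $\mc A\to\mc B$, and we define $\{-,b\}$ as its extension. In the same way we get $\hbar\{-,b\}=[-,b]$ and the Leibniz rule in $b$. The defects of antisymmetry and of the Jacobi identity are derivations in each argument and vanish on $\mc A$, so they are zero. This proves (3).

In the graded case we choose all lifts and primitives homogeneous.
\end{proof}

\subsection{Uniqueness of an extension}

A {\it cover} is a finite extension $A\subset B$ of normal Noetherian domains that is \'etale outside a closed set $Z\subset\Spec A$ of codimension at least two. Let $f_1,\ldots,f_s$ generate the ideal of $Z$; in the graded case we take them homogeneous. Let $V\subset\Spec B$ be the complement of the preimage of $Z$. Then $H^0(V,\mc O)=B$.

Let $\mc A$ be a deformation of $A$ over an Artinian base. By Lemma~\ref{EtaleLem} it has canonical extensions to all the algebras $B[(f_{j_0}\cdots f_{j_p})^{-1}]$. They form a \v Cech complex $K^\bullet(\mc A)$ of free $R$-modules, compatible with base change. A small extension gives an exact sequence
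\begin{equation}\label{CechEq}
0\to B\xrightarrow{\ \eps\ }H^0K^\bullet(\mc A)\to H^0K^\bullet(\ovl{\mc A})\xrightarrow{\ \delta\ }H^1(V,\mc O).
\end{equation}

\begin{lem}\label{CechLem}
Every extension of $\mc A$ to $B$ is canonically isomorphic to $H^0K^\bullet(\mc A)$. If $\ovl{\mc A}$ extends to $B$, then $\mc A$ extends to $B$ if and only if $\delta=0$.
\end{lem}
\begin{proof}
Let $\mc B$ be an extension. Its extensions to the localizations of $B$ are also extensions of $\mc A$, so they are the terms of $K^\bullet(\mc A)$. This gives a map $\mc B\to H^0K^\bullet(\mc A)$. Compare the sequence $0\to B\to\mc B\to\ovl{\mc B}\to0$ with~\eqref{CechEq}. By induction on $\dim R$, the map is bijective and $\delta=0$.

Conversely, suppose that $\ovl{\mc B}$ exists and $\delta=0$. Lift an $\ovl R$-basis of $\ovl{\mc B}$ to $H^0K^\bullet(\mc A)$. By~\eqref{CechEq} the lifts form an $R$-basis.
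\end{proof}

\begin{prop}\label{UniqProp}
Let $A\subset B$ be a cover and $\mc A$ a deformation of $A$ over an Artinian or graded base.
\begin{enumerate}
\item An extension $\mc B$ of $\mc A$ to $B$ is unique up to a unique isomorphism.
\item If $A\subset B$ is Poisson and $\mc A$ is an $\hbar$-deformation, then $\mc A\to\mc B$ is an $\hbar$-deformation in a unique way.
\item A graded $\mc A$ has a graded extension if and only if each $\mc A/R_{>n}\mc A$ has an extension, gradings being ignored.
\item A finite group $F$ of $A$-automorphisms of $B$ acts on $\mc B$, and $\mc B^F$ is an extension of $\mc A$ to $B^F$.
\end{enumerate}
\end{prop}
\begin{proof}
Over a finite-dimensional base, $\mc B=H^0K^\bullet(\mc A)$. By Lemma~\ref{EtaleLem}, the terms of $K^\bullet(\mc A)$ have no automorphisms as extensions of $\mc A$, and they carry compatible brackets and gradings when $\mc A$ does. The induced bracket on $B$ is the given one, since derivations extend uniquely to finite field extensions. This gives (1)--(3) for such bases. For a general graded base, the extensions over the algebras $R/R_{>n}$ are compatible by uniqueness, and we pass to the limit in each degree.

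Twisting the identification $\mc B/\mm\mc B=B$ by an element of $F$ gives another extension, so (1) produces the action in (4). The module $\mc B^F$ is a direct summand of $\mc B$, hence free, and it reduces to $B^F$.
\end{proof}

\subsection{Reduction to codimension two}

\begin{prop}\label{LocalProp}
Let $A\subset B$ be a cover of finitely generated algebras, with $B$ Cohen--Macaulay. Choose a closed point $x_i$ on each component of $Z$ of codimension two. A deformation $\mc A$ over an Artinian base extends to $B$ if and only if $\wh{\mc A}_{x_i}$ extends to $\wh B_y$ for all $i$ and all $y$ over $x_i$.
\end{prop}
\begin{proof}
Necessity follows from Lemma~\ref{ComplLem}. For sufficiency we may assume by induction that $\ovl{\mc A}$ extends. We must show that $\delta=0$.

Lemma~\ref{EtaleLem}(2) gives a map from $K^\bullet(\mc A)$ to the corresponding complex for $\wh{\mc A}_{x_i}$ and $\wh B_y$. The connecting map of the latter complex is zero by Lemma~\ref{CechLem}. So any element $\alpha$ in the image of $\delta$ vanishes in $H^1(V,\mc O)\otimes_B\wh B_y$. By faithful flatness, the support $Z'$ of $\alpha$ does not contain $y$. The image of $Z'$ is therefore a closed subset of $Z$ that misses every $x_i$, and $Z'$ has codimension at least three.

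Since $H^j_Z(B)=0$ for $j<2$, we have
\[\alpha\in H^0_{Z'}\bigl(H^1(V,\mc O)\bigr)=H^0_{Z'}\bigl(H^2_Z(B)\bigr)=H^2_{Z'}(B).\]
The last group is zero because $B$ is Cohen--Macaulay.
\end{proof}

\section{Universal deformations of Kleinian singularities}\label{KleinSec}

\subsection{The normal case}

Write $S^G=\CN[x,y,z]/(f)$, and let $J_G=\CN[x,y,z]/(f'_x,f'_y,f'_z)$. An element $g\in J_G$ defines a commutative deformation $\mc A_g$ over $\CN[\eps]/(\eps^2)$ by the equation $f=\eps g$. This identifies $J_G$ with the space of such deformations. We use the following results of~\cite{CBH,Slodowy} and~\cite[\S\S9--10]{Klyuev}.

\begin{stat}\label{KnownStat}
\begin{enumerate}
\item The family $\mc O_c(G)$ descends to a universal graded deformation $\mc U_G$ of $S^G$ over $M_G$.
\item Over $\{\hbar=0\}$ it is commutative, and it identifies the tangent space of $\{\hbar=0\}$ at the origin with $J_G$. The bracket $\hbar^{-1}[\cdot,\cdot]$ makes $\mc U_G$ an $\hbar$-deformation.
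\item For $1\ne N\triangleleft G$, the family $\mc O_c(G)\subset\mc O_c(N)$ descends to a universal graded deformation of $S^G\subset S^N$ over $M_{G,N}$.
\end{enumerate}
\end{stat}

By (2), each $\mc A_g$ has a Poisson bracket. The groups $W_G$ and $W_{G,N}$ are reflection groups that fix $\hbar$. So $M_G$ and $M_{G,N}$ are affine spaces with $\hbar$ as one of the coordinates.

If $G$ centralizes $N\neq1$, then $M_{G,N}=M_N$. In this case, by (3), a deformation of $S^G\subset S^N$ corresponds to the same point of $M_N$ as its larger algebra.

\begin{lem}\label{EmbLem}
For every $N\triangleleft G$ the natural map $M_{G,N}\to M_G$ is a closed embedding.
\end{lem}
\begin{proof}
For $N=1$ it is a section of $\hbar$. Otherwise it is injective on points over graded bases, by Statement~\ref{KnownStat} and Proposition~\ref{UniqProp}(1). Hence it is injective on the tangent space at the origin, and the graded Nakayama lemma applies.
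\end{proof}

We denote the image by $D(G,N)$.

\subsection{Formal neighborhoods}

Fix $r\ge0$. Let $\wh S=\CN[[u,v,p_1,q_1,\ldots,p_r,q_r]]$ with the standard bracket, where $G$ fixes all $p_j,q_j$. Take the tensor product of $\mc U_G$ over $\CN[\hbar]$ with the Weyl algebra in which $[p_j,q_j]=\hbar$. For an Artinian base $R$ and $\phi\in M_G(R)$, change the base along $\phi$ and complete at the origin. We get an $\hbar$-deformation $\mc S_\phi$ of $\wh S^G$.

\begin{prop}\label{FormalProp}
Every $\hbar$-deformation of $\wh S^G$ over an Artinian base is isomorphic to $\mc S_\phi$ for a unique $\phi$.
\end{prop}
\begin{proof}
We check the hypotheses of Lemma~\ref{UnivLem}. Since $\wh S^G\subset\wh S$ is a cover, derivations and biderivations of $\wh S^G$ extend uniquely to $G$-invariant ones of $\wh S$. By the formal Poincar\'e lemma and averaging, Poisson derivations of $\wh S^G$ are Hamiltonian.

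The tangent vector $g\in J_G$ gives the deformation $\wh{\mc A}_g[[p,q]]$. For $g\neq0$ it is nontrivial even as a deformation of a hypersurface. It remains to show that every first-order deformation $\mc S$ has this form.

Lift $p_1,q_1$ to $\tilde p,\tilde q\in\mc S$. The operator $\{p_1,-\}$ is surjective on $\wh S^G$, so we can arrange that $\{\tilde p,\tilde q\}=1$. The derivations $-\{\tilde q,-\}$ and $\{\tilde p,-\}$ commute and are dual to $\tilde p,\tilde q$. By Taylor's formula $\mc S=\mc S'[[\tilde p,\tilde q]]$, where $\mc S'$ is their common kernel. This is Weinstein's splitting argument, and it reduces us to $r=0$.

For $r=0$ we have $\mc S\cong\wh{\mc A}_g$ as a deformation of algebras, for some $g$. The two brackets differ by $\eps$ times an antisymmetric biderivation, that is, by $\eps h\{\cdot,\cdot\}$ with $h\in\wh S^G$. Let $E=u\partial_u+v\partial_v$. The automorphism $1+\eps h'E$ changes the bracket by $\pm\eps(Eh'+2h')\{\cdot,\cdot\}$. Since $E+2$ is invertible on $\wh S^G$, we can make the brackets equal.
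\end{proof}

\begin{lem}\label{CoverLem}
Every cover of $\wh S^G$ is isomorphic to $\wh S^G\subset\wh S^H$ for some $H\subset G$.
\end{lem}
\begin{proof}
Let $B$ be the cover. The normalization of $\wh S$ in a compositum of the fraction fields of $\wh S$ and $B$ is \'etale over $\wh S$ in codimension one. By purity it is \'etale, so it equals $\wh S$. Thus $B\subset\wh S$, and the claim follows from Galois theory and normality.
\end{proof}

\section{First-order deformations}\label{FirstSec}

Following Pinkham~\cite{Pinkham}, we describe first-order deformations by cohomology classes on $U=\CN^2\setminus\{0\}$. Put
\[\Xi=H^1(U,\mc O)=\bigoplus_{k\ge0}\Xi_k,\qquad \Xi_k=\bigoplus_{i+j=k,\ i,j\ge 0}\CN u^{-i-1}v^{-j-1}.\]
As an $\SL(2,\CN)$-module, $\Xi_k$ is the space of binary forms of degree $k$. The usual formula defines a bracket $\Xi\times S\to\Xi$.

\begin{lem}\label{XiLem}
There is an injective linear map $J_G\to\Xi^G$, $g\mapsto\xi(g)$, with the following properties. Denote its image by $\mc T(G)$.
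\begin{enumerate}
\item If $g$ is homogeneous, then $\xi(g)\in\Xi_k$ with $k=\deg f-\deg g-4$.
\item The space $\mc T(G)$ is stable under the normalizer $\Norm(G)$ of $G$ in $\SL(2,\CN)$.
\item For $H\subset G$, the deformation $\mc A_g$ extends to $S^H$ if and only if $\{\xi(g),S^H\}=0$. If it does and $H\ne1$, then $\xi(g)\in\mc T(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
On the smooth variety $U/G$ the deformation $\mc A_g$ is glued from trivial ones by a cocycle of vector fields. Its lift to $U$ is glued by the pullback of this cocycle. So we get a class in $H^1(U,T_U)^G$ that depends linearly on $g$. We regard it as a $G$-invariant derivation $\theta\colon S\to\Xi$.

Up to sign, $\theta|_{S^H}$ is the map $\delta$ of~\eqref{CechEq} for the cover $S^G\subset S^H$. Hence $\mc A_g$ extends to $S^H$ exactly when $\theta(S^H)=0$. If $\theta=0$, then $\mc A_g$ is the algebra of invariants in a commutative $G$-equivariant deformation of $S$. An equivariant lift of $\CN u+\CN v$ trivializes that deformation, so $g=0$.

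By Lemma~\ref{EtaleLem}(3) the lifted sheaf on $U$ is Poisson. The bracket of local lifts of $a$ and $b$ is a local lift of $\{a,b\}$. Therefore $\theta\{a,b\}=\{\theta a,b\}+\{a,\theta b\}$. For $a=u$ and $b=v$ this reads $\partial_u\theta(u)+\partial_v\theta(v)=0$. The module $\Xi$ is free of rank one over $\CN[\partial_u,\partial_v]$. So there is a unique $\xi$ with $\theta(u)=-\partial_v\xi$ and $\theta(v)=\partial_u\xi$, that is, with $\theta=\{\xi,-\}$. We put $\xi(g)=\xi$.

The derivation $\theta$ has degree $\deg g-\deg f$, while $\{\Xi_k,-\}$ has degree $-k-4$. This gives (1). The construction is equivariant under $\Norm(G)$, which gives (2). Finally, an extension of $\mc A_g$ to $S^H$ is commutative by Proposition~\ref{UniqProp}(2), and it has the same lift to $U$ as $\mc A_g$. This completes (3).
\end{proof}

For $C_m$, $\Dic_m$ and $\mathbb T$ we can take $f$ to be $x^m+yz$, $xy^2+z^2+x^{m+1}$ and $x^4+y^3+z^2$, with weights $(2,m,m)$, $(4,2m,2m+2)$ and $(6,8,12)$. So the degrees $k$ that occur in $\mc T$, with multiplicity, are
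\begin{equation}\label{DegEq}
\begin{aligned}
C_m&:\ 0,2,\ldots,2m-4;\\
\Dic_m&:\ 0,4,\ldots,4m,\text{ and }2m;\\
\mathbb T&:\ 0,6,8,12,14,20.
\end{aligned}
\end{equation}
The second line also holds for $\Dic_1=C_4$.

Put $\xi_j=(uv)^{-j-1}\in\Xi_{2j}$. We have $\{\xi_j,u^av^b\}=(j+1)(a-b)u^{a-j-2}v^{b-j-2}$. Hence
\begin{equation}\label{BrEq}
\{\xi_j,u^av^b\}\ne0\text{ in }\Xi\quad\Longleftrightarrow\quad a\ne b\text{ and }a,b\le j+1.
\end{equation}
In particular $\{\xi_j,S^{C_m}\}=0$ for $j\le m-2$, where $C_m$ is diagonal.

\begin{prop}\label{CoreProp}
Suppose that $H\subset G$ contains $-1$, and let $N$ be its core. If $\mc A_g$ extends to $S^H$, then it extends to $S^N$.
\end{prop}
\begin{proof}
We may assume that $H$ is not normal. By Lemma~\ref{XiLem} we may also assume that $\xi=\xi(g)$ is a nonzero element of some $\Xi_k$. It is $G$-invariant, lies in $\mc T(H)$, and satisfies $\{\xi,S^H\}=0$. We must show that $\{\xi,S^N\}=0$.

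{\it Suppose that $G=\Dic_n$}, with $C_{2n}$ diagonal. Subgroups of $C_{2n}$ and subgroups of index two are normal. So $H\cong\Dic_m$, where $H\cap C_{2n}=C_{2m}\subset N$ and $n\ge3m$. By~\eqref{DegEq}, $k\le4m<2n$. In these degrees a $C_{2n}$-invariant vector has weight zero, so $\xi$ is proportional to some $\xi_j$.

The algebra $S^H$ contains an element $u^{2m}+\kappa v^{2m}$ with $\kappa\in\CN$. Its two terms have different weights, so $\{\xi_j,u^{2m}\}=0$. By~\eqref{BrEq}, $j\le2m-2$. Hence $\xi$ has zero bracket with $S^{C_{2m}}\supset S^N$.

{\it Suppose that $G$ is polyhedral.} If $k=0$, then $\xi$ has zero bracket with $S^{C_2}\supset S^N$. Let $k>0$, and let $L\subset\SL(2,\CN)$ be the stabilizer of the line $\CN\xi$. It is a proper closed subgroup that contains $G$. Since $\mf{sl}_2$ is an irreducible $G$-module, $L$ is finite, hence polyhedral.

The group $H$ is cyclic of order at least $4$, or $\Dic_m$ with $2\le m\le5$, or $\mathbb T$. Assume that $k$ has multiplicity one in~\eqref{DegEq}. Then $\Norm(H)\subset L$ by Lemma~\ref{XiLem}(2). This is impossible in each case.
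\begin{itemize}
\item If $H$ is cyclic, then $\Norm(H)$ is infinite.
\item If $H=\Dic_m$ with $m\ge3$, then $\Norm(H)$ has an element of order $4m\ge12$. Elements of polyhedral groups have order at most $10$.
\item If $H$ is $\Dic_2$ or $\mathbb T$, then $\Norm(H)\cong\mathbb O$ is a maximal finite subgroup. So $G\subset L=\Norm(H)$, and $H$ is normal in $G$.
\end{itemize}

Thus $k$ has multiplicity two, and $(H,k)$ is $(\Dic_2,4)$ or $(\Dic_4,8)$. The first case does not occur, since $G$ has no invariants of degree $4$. In the second case $G=\mathbb O$ and $N=\Dic_2$. The line $\mc T(N)\cap\Xi_8$ is $\mathbb O$-stable, so $\mathbb T=[\mathbb O,\mathbb O]$ acts trivially on it. The space $\Xi_8^{\mathbb T}$ is one-dimensional and contains $\xi$. Hence $\xi\in\mc T(N)$. Lemma~\ref{XiLem}(3), applied to $N\subset N$, gives $\{\xi,S^N\}=0$.
\end{proof}

The assumption $-1\in H$ is needed: $\xi_0$ has zero bracket with $S^H$ for every $H\neq1$, but not with $S$. This is the source of the exceptional pairs.

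\section{Cyclic groups}\label{CycSec}

In this section $x=u^n$, $y=v^n$, $z=uv$ are the generators of $S^{C_n}$. Let $P$ be a monic polynomial of degree $n$ with no term $z^{n-1}$. The generalized Weyl algebra $\mc W_P$ of~\cite{Bavula,Hodges} has the relations
\[[z,x]=-n\hbar x,\quad [z,y]=n\hbar y,\quad xy=P(z+\tfrac n2\hbar),\quad yx=P(z-\tfrac n2\hbar).\]
It is a deformation of $S^{C_n}$. For $n\ge2$ its classifying map preserves $\hbar$, as one sees from the commutators. This map is an isomorphism on tangent spaces, since $1,z,\ldots,z^{n-2}$ is a basis of $J_{C_n}$. So it identifies $M_{C_n}$ with the space of pairs $(\hbar,P)$.

Let $n=km$ with $m\ge2$, and let $\deg Q=m$. The invariants of $C_n$ in $\mc W_Q$ are generated by $x^k,y^k,z$. The relations give $x^ky^k=\prod_{j=0}^{k-1}Q(z+(j+\frac12)m\hbar)$. So, as in~\cite{JW}, the algebra of invariants is $\mc W_P$ with
\begin{equation}\label{PQEq}
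P(z)=\prod_{j=0}^{k-1}Q\bigl(z+(j+\tfrac12)m\hbar-\tfrac n2\hbar\bigr).
\end{equation}
Thus~\eqref{PQEq} is the embedding $M_{C_m}\to M_{C_n}$ with image $D(C_n,C_m)$.

For $m=2$ write $Q=z^2-w/4$, so that $\CN[M_{C_2}]=\CN[\hbar,w]$. In $\mc O_c(C_2)$ the element $t=uve$ satisfies $u^2v^2e=t(t+c_1-c_\zeta)$. Therefore
\begin{equation}\label{WEq}
w=(c_1-c_\zeta)^2.
\end{equation}

\begin{prop}\label{SemiProp}
Let $a,b\ge2$ be coprime and $n=ab$. The points of $D(C_n,C_a)\cap D(C_n,C_b)$ with $\hbar=1$ correspond bijectively to the sets $\Delta\subset\ZN_{\ge0}$ such that $0\in\Delta$, $\Delta+a\subset\Delta$ and $\Delta+b\subset\Delta$. The roots of the corresponding polynomial of degree $a$ form a translate of $\Delta\setminus(\Delta+a)$.
\end{prop}
\begin{proof}
For a monic $Q$ of degree $m$, let $\ord_Q(t)$ be the multiplicity of the root $t$, and put
\[\nu_Q(t)=\sum_{j\ge0}\ord_Q\bigl(t-(j+\tfrac12)m\bigr).\]
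Then $\ord_Q(t-\frac m2)=\nu_Q(t)-\nu_Q(t-m)$. For $\hbar=1$, equation~\eqref{PQEq} says that $\ord_P(t-\frac n2)=\nu_Q(t)-\nu_Q(t-n)$. So it is equivalent to $\nu_P=\nu_Q$.

Let $P$ lie in the intersection and put $\nu=\nu_P$. Then $\nu(t+a)\ge\nu(t)$ and $\nu(t+b)\ge\nu(t)$. Hence $\nu(t+j)\ge\nu(t)$ for all large integers $j$. On each coset of $\ZN$ the function $\nu$ is zero far to the left and periodic far to the right. So it is eventually constant, and is bounded by this constant. The sum of these constants over all cosets, multiplied by $n$, is the number of roots of $P$, which is $n$. Hence $\nu$ is the indicator function of a translate of a unique set $\Delta$ as in the statement.

Conversely, such a $\Delta$ contains all large integers. So $\Delta\setminus(\Delta+m)$ has $m$ elements for $m=a,b,n$. For each $t_0\in\CN$ we get unique monic polynomials of degrees $a,b,n$ whose function $\nu$ is the indicator of $\Delta+t_0$. They are related by~\eqref{PQEq}. Exactly one $t_0$ makes the sum of the roots of $P$ zero. The shifts in~\eqref{PQEq} are symmetric about zero, so the other two polynomials then also have zero sum of roots.
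\end{proof}

\begin{prop}\label{OddProp}
Let $\ell\ge3$ be odd. The scheme $D(C_{2\ell},C_2)\cap D(C_{2\ell},C_\ell)$ is defined in $M_{C_2}$ by the equation $F_\ell=0$, where
\[F_\ell=\prod_{k=1,3,\ldots,\ell}(w-k^2\hbar^2).\]
\end{prop}
\begin{proof}
Let $I\subset\CN[\hbar,w]$ be the ideal of this scheme. It is homogeneous, with $\deg\hbar=2$ and $\deg w=4$. For $(a,b)=(2,\ell)$ the sets $\Delta$ are $2\ZN_{\ge0}\cup(k+2\ZN_{\ge0})$ with $k=1,3,\ldots,\ell$. The two roots of $Q$ then differ by $k$. So $I$ vanishes on the curves $w=k^2\hbar^2$, and $I\subset(F_\ell)$.

For $\hbar=0$ the condition, over any commutative algebra, is that $(z^2-w/4)^\ell$ is the square of a monic polynomial. This means that the Laurent series $z^\ell(1-w/(4z^2))^{\ell/2}$ is a polynomial. All the coefficients $\binom{\ell/2}{j}$ are nonzero, so the condition is $w^{(\ell+1)/2}=0$. Hence $I$ contains a homogeneous element congruent to $w^{(\ell+1)/2}$ modulo $\hbar$. This element is divisible by $F_\ell$ and has the same degree, so it equals $F_\ell$.
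\end{proof}

\section{Description of the universal deformation of a Kleinian pair}\label{MainSec}

Let $N$ be the core of $H$ in $G$. If $(H,G)$ is not exceptional, put $D(G,H)=D(G,N)$. If it is exceptional and $\ell=|H|$, let $D(G,H)$ be the subscheme of $D(G,C_2)\cong M_{C_2}$ defined by $F_\ell$.

\begin{thr}\label{LocalThr}
Let $R$ be an Artinian base, $\phi\in M_G(R)$ and $r\geq 0$. The deformation $\mc S_\phi$ extends to $\wh S^H$ if and only if $\phi$ is a point of $D(G,H)$.
\end{thr}
\begin{proof}
A subgroup of even order contains $-1$. A subgroup of odd order is normal unless the pair is exceptional. So there are two cases.

{\it Case 1: $H$ is normal or contains $-1$.} Put $D=D(G,N)$. Over $D$ the deformation $\mc U_G$ extends to $S^N$, and hence to $S^H$ by Proposition~\ref{UniqProp}(4). So $\mc S_\phi$ extends for $\phi\in D(R)$.

For the converse we start with a tangent vector $g\in J_G$. Suppose that $\wh{\mc A}_g[[p,q]]$ extends to $\wh S^H$. The extension is commutative by Proposition~\ref{UniqProp}(2). Its quotient by the regular sequence $p_1,q_1,\ldots,p_r,q_r$ is an extension of $\wh{\mc A}_g$. By Proposition~\ref{LocalProp}, $\mc A_g$ extends to $S^H$. It therefore extends to $S^N$, either because $H=N$ or by Proposition~\ref{CoreProp}.

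We claim that $g$ is tangent to $D$. If $N=1$, then $g=0$ by Lemma~\ref{XiLem}. Otherwise the same lemma shows that each homogeneous component of $g$ also gives a deformation that extends to $S^N$. These extensions are graded by Proposition~\ref{UniqProp}(3), so the claim follows from Statement~\ref{KnownStat}(3).

Now suppose that $\mc S_\phi$ extends, and choose a small extension $R\to\ovl R$. By induction the reduction $\ovl\phi$ lies in $D(\ovl R)$. Since $D$ is an affine space with $\hbar$ as a coordinate, $\ovl\phi$ has a lift $\phi'\in D(R)$ with the same $\hbar$ as $\phi$. Then $\phi=\phi'+\eps g$ for some $g\in J_G$. Both $\mc S_\phi$ and $\mc S_{\phi'}$ extend, and the extensions agree over $\ovl R$ by uniqueness. By Lemma~\ref{DiffLem}(2), their difference $\wh{\mc A}_g[[p,q]]$ extends. So $g$ is tangent to $D$, and $\phi\in D(R)$.

{\it Case 2: the pair is exceptional.} Let $H'=H\times\{\pm1\}\cong C_{2\ell}$. Its core in $G$ is $C_2$. If $\mc S_\phi$ has an extension $\mc B$ to $\wh S^H$, then $\mc B^{\{\pm1\}}$ is an extension to $\wh S^{H'}$. By Case 1 we may therefore assume that $\phi$ is the image of a point $\psi\in M_{C_2}(R)$.

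The unique extension of $\mc S_\phi$ to $\wh S^{H'}$ is then $(\mc S_\psi)^{H'}=\mc S_{\phi'}$, where $\phi'$ is the image of $\psi$ in $M_{H'}$. Hence $\mc S_\phi$ extends to $\wh S^H$ if and only if $\mc S_{\phi'}$ does. By Case 1 for $H\triangleleft H'$, this happens exactly when $\phi'$ lies in $D(C_{2\ell},C_\ell)$. By Proposition~\ref{OddProp} this is the condition $F_\ell(\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThrA}]
A graded deformation of $S^G$ is isomorphic to $\phi^*\mc U_G$ for a unique $\phi$. Combine Proposition~\ref{UniqProp}(3), Proposition~\ref{LocalProp} and Theorem~\ref{LocalThr} with $r=0$. We see that $\phi^*\mc U_G$ extends to $S^H$ if and only if $\phi$ factors through $D(G,H)$. In particular the restriction of $\mc U_G$ to $D(G,H)$ extends. Extensions are unique, so the resulting pair is universal. The descriptions of the base and of its points follow from Lemma~\ref{EmbLem} and~\eqref{WEq}. For an exceptional pair $N=1$, so the standard deformations are those with $w=\hbar^2$.
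\end{proof}

\begin{example}
Let $\hbar=1$. For $n=6$, formula~\eqref{PQEq} sends both $z^2-\frac94$ and $z^3-4z$ to
\[P=(z^2-\tfrac14)(z^2-\tfrac94)(z^2-\tfrac{49}4).\]
The algebra $\mc W_{z^2-9/4}$ is a central quotient of $U(\mf{sl}_2)$, so $\SL(2,\CN)$ acts on it. For a polyhedral $G\supset C_6$, the nonstandard deformation of $S^G\subset S^{C_3}$ is the composite
\[(\mc W_{z^2-9/4})^G\subset(\mc W_{z^2-9/4})^{C_6}=\mc W_P\subset\mc W_{z^3-4z}.\]
\end{example}

\section{Covers of conical symplectic singularities}\label{SymplSec}

\subsection{Parameters and slices}

A {\it conical symplectic singularity} is an affine variety $X$ with symplectic singularities in the sense of~\cite{Beauville2}, such that $\CN[X]$ is positively graded and the bracket has degree $-d<0$. Let $\mf h_G$ be the Cartan space attached to a Kleinian group $G$. We need the following known facts.

\begin{stat}\label{SymplStat}
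\begin{enumerate}
\item {\rm\cite{Beauville2,Kaledin}} The variety $X$ is Cohen--Macaulay. The components of codimension two of its singular locus are closures of symplectic leaves $L_i$. For $x_i\in L_i$ there is a Poisson isomorphism $\wh{\mc O}_{X,x_i}\cong\wh S^{G_i}$, where $\dim X=2r+2$.
\item {\rm\cite[\S2.5]{Losev1}, \cite[Lemma 2.9]{ES}} Every Poisson derivation of $\CN[X]$ is Hamiltonian.
\item {\rm\cite{Nam1,Nam2}, \cite[Proposition 2.12, \S3.2]{Losev1}} Put
\[\mf P=H^2(X^{reg},\CN)\oplus\bigoplus_i\mf h_{G_i}^{\pi_1(L_i)},\qquad W_X=\prod_iW_{G_i}^{\pi_1(L_i)},\]
where $\pi_1(L_i)$ acts by monodromy. There is a graded $\hbar$-deformation $\mc U_X$ of $\CN[X]$ over $M_X=\CN\times\mf P/W_X$ whose restriction to $\hbar=0$ is the universal graded Poisson deformation. Here $\mf P^*$ has degree $d$ and $W_X$ is a reflection group.
\item {\rm\cite[Lemma 2.10]{Losev2}} For $\lambda\in\mf P$ let $\mc U_{X,\lambda}$ be the pullback of $\mc U_X$ along $\hbar\mapsto(\hbar,\hbar\lambda)$, and let $\lambda_i\in\mf h_{G_i}$ be the $i$-th component of $\lambda$. As a $\CN[[\hbar]]$-algebra, the completion of $\mc U_{X,\lambda}$ at $x_i$ is isomorphic to the completed tensor product of $\mc U_{\CN^2/G_i,\lambda_i}$ and the Weyl algebra.
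\end{enumerate}
\end{stat}

By (2), (3) and Lemma~\ref{UnivLem}, $\mc U_X$ is a universal graded $\hbar$-deformation.

For $X=\CN^2/G$ the two universal properties give maps $M_G\to M_X\to M_G$ whose composite is the identity. Both spaces are affine spaces of the same dimension, so these maps are isomorphisms, and we identify $\mc U_X$ with $\mc U_G$. For a general $X$ we define
\[s_i\colon M_X\to M_{G_i},\qquad(\hbar,\lambda)\mapsto(\hbar,\lambda_i).\]
We need (4) in families and with a fixed identification modulo $\mm$.

\begin{lem}\label{SliceLem}
The isomorphism $\wh{\mc O}_{X,x_i}\cong\wh S^{G_i}$ can be chosen so that, for every Artinian base $R$ and every $\phi\in M_X(R)$, the completion of $\phi^*\mc U_X$ at $x_i$ is isomorphic to $\mc S_{s_i(\phi)}$.
\end{lem}
\begin{proof}
Write $G=G_i$. The group $\Pi$ of Poisson automorphisms of $\wh S^G$ acts on $\hbar$-deformations by changing the identification modulo $\mm$. By Proposition~\ref{FormalProp} it acts on the formal neighborhood $\wh M_G$ of the origin. We first show that it acts through a finite group.

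By Lemma~\ref{CoverLem}, an element of $\Pi$ lifts to a Poisson automorphism of $\wh S$ that normalizes $G$. This lift is the product of its linear part, which lies in $\Norm(G)\times\Sp(2r)$, and an automorphism $\exp\{h,-\}$ with $h\in\wh S^G$ of order at least three.

The group $\Sp(2r)$ acts on the Weyl algebra. The identity component of $\Norm(G)$ centralizes $G$, so it acts on $\mc O_c(G)$ without changing $c$. Both groups therefore act trivially on $\wh M_G$. Next, use a homogeneous basis of $\mc U_G$ to identify $\mc S_\phi$ with $R\otimes\wh S^G$. The operator $\{h,-\}$ on $\mc S_\phi$ is the sum of an operator that raises the order and an operator with coefficients in $\mm$ that lowers it by a bounded amount. Since $\mm$ is nilpotent, $\exp\{h,-\}$ converges to an automorphism of $\mc S_\phi$. So this factor also acts trivially. As $\Norm(G)$ has finitely many components, the image of $\Pi$ is finite.

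Now start with any isomorphism $\wh{\mc O}_{X,x_i}\cong\wh S^G$. By Proposition~\ref{FormalProp}, completion at $x_i$ is described by a formal map $\sigma\colon\wh M_X\to\wh M_G$. By Statement~\ref{SymplStat}(4), on each line $(\hbar,\hbar\lambda)$ we have $\sigma=\tau\circ s_i$ for some $\tau\in\Pi$. By finiteness, a single $\tau$ works for a Zariski dense set of $\lambda$. A power series on $\CN\times\mf P$ that vanishes on these lines is zero. Hence $\sigma=\tau\circ s_i$, and we correct the isomorphism by $\tau^{-1}$.
\end{proof}

We fix such isomorphisms from now on.

\subsection{Main theorem}

Let $\pi\colon Y\to X$ be a finite surjective graded Poisson morphism of conical symplectic singularities. A Poisson map between smooth symplectic varieties of the same dimension is \'etale. So $\pi$ is \'etale in codimension one, and by purity it is \'etale over $X^{reg}$. Thus $\CN[X]\subset\CN[Y]$ is a cover, with $Z$ the singular locus of $X$.

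For $y\in\pi^{-1}(x_i)$, Lemma~\ref{CoverLem} identifies $\wh{\mc O}_{X,x_i}\subset\wh{\mc O}_{Y,y}$ with $\wh S^{G_i}\subset\wh S^{H_y}$. This defines $H_y$ up to conjugacy, and hence defines the scheme $D(\pi)$. Its ideal is homogeneous, since the maps $s_i$ commute with rescaling of the parameters.

\begin{proof}[Proof of Theorem~\ref{ThrB}]
By Proposition~\ref{UniqProp}(1) and (2), an $\hbar$-deformation of the inclusion is the same as an $\hbar$-deformation of $\CN[X]$ that extends to $\CN[Y]$. A graded $\hbar$-deformation of $\CN[X]$ is isomorphic to $\phi^*\mc U_X$ for a unique $\phi\in M_X(R)$. So it suffices to show that $\phi^*\mc U_X$ extends exactly when $\phi$ factors through $D(\pi)$.

By Proposition~\ref{UniqProp}(3) we may assume that $R$ is finite-dimensional and ignore the grading. By Proposition~\ref{LocalProp} and Lemma~\ref{SliceLem}, an extension exists if and only if $\mc S_{s_i(\phi)}$ extends to $\wh S^{H_y}$ for all $i$ and $y$. By Theorem~\ref{LocalThr} this means that $s_i(\phi)$ lies in $D(G_i,H_y)$ for all $i$ and $y$.
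\end{proof}

\subsection{An example in dimension four}

\begin{proof}[Proof of Corollary~\ref{CorC}]
Put $n=ab$, $X=(\CN^2\times\CN^2)/(C_n\wr S_2)$ and $Y=\CN^2/C_a\times\CN^2/C_b$. The core of $C_a\times C_b$ is its intersection with $C_b\times C_a$, which is trivial. So the Galois closure is $\CN^4$.

The variety $X$ has two leaves of codimension two. They come from $0\times\CN^2$ and from the diagonal, and their groups are $G_1=C_n$ and $G_2=C_2$. The normalizer of each $G_i$ in $C_n\wr S_2$ centralizes it, so the monodromy is trivial. Also $H^2(X^{reg},\CN)=0$, because $X^{reg}$ is a finite quotient of the complement of finitely many planes in $\CN^4$. Hence $(s_1,s_2)$ identifies $M_X$ with the fiber product of $M_{C_n}$ and $M_{C_2}$ over the $\hbar$-line.

Over $x_1$ the groups $H_y$ are $C_a$ and $C_b$. Over $x_2$ they are trivial, and $D(C_2,1)$ has one point with $\hbar=1$. By Theorem~\ref{ThrB}, the quantizations of the inclusion are the points of $D(C_n,C_a)\cap D(C_n,C_b)$ with $\hbar=1$. By Proposition~\ref{SemiProp} they correspond to the modules $\Delta$ over the semigroup generated by $a$ and $b$, taken up to translation. The number of these modules is $\frac1{a+b}\binom{a+b}a$ by~\cite[\S4]{Beauville1}.

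For the cover $\CN^4\to X$ all the groups $H_y$ are trivial. So by Theorem~\ref{ThrB} exactly one quantization of $\CN[X]$ extends to $\CN^4$. Taking invariants of $C_a\times C_b$ shows that it is among those counted above.
\end{proof}

\end{document}
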